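\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting Strongly Irreducible Bundle Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleimer proved that a closed orientable three-manifold has finitely many
surface bundle structures whose monodromy moves no essential curve off
itself. We show that there are at most $(Ct/b)^{b-1}$ of them, where
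$b\geq 2$ is the first Betti number, $t$ is the number of tetrahedra in a
triangulation, and $C$ is universal. Up to the value of $C$ this is sharp,
for all $b$ and all $t\geq Cb$. The examples are hyperbolic and have volume
$O(b)$, so there is no bound in terms of volume or Heegaard genus.
\end{abstract}
\maketitle

\section{Introduction}

Call an automorphism of a closed surface \emph{strongly irreducible} if no
essential simple closed curve can be isotoped off its image.
Schleimer~\cite{Sch} showed that, on a closed orientable three-manifold $M$,
the number $\nu(M)$ of surface bundle structures with such a monodromy is
finite. This paper finds how large $\nu(M)$ can be. If $M$ has first Betti
number $b\geq 2$ and is built from $t$ tetrahedra then
$\nu(M)\leq (Ct/b)^{b-1}$, and only the universal constant $C$ can be
improved. In particular the largest value of $\nu(M)$ grows like $t^{b-1}$
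when $b$ is fixed, and exponentially in $t$ when $b$ is not. We also find
that $\nu$ is unbounded on hyperbolic manifolds of bounded volume.

For the upper bound we show that a strongly irreducible fibre represents an
\emph{indecomposable} class: one which does not split as a sum on which the
Thurston norm is additive. Such classes lie near the walls of the norm's
cones, and we count them using the geometry of numbers. For the lower bound
we modify a Seifert fibred space so that many fibrations, isotopic at first,
become distinct while remaining strongly irreducible.

Section~\ref{Defs} contains definitions, a periodic example, the statements
of the theorems, and a comparison with earlier bounds. The facts needed about
the Thurston norm are collected in Section~\ref{Norm}. The upper bound is
proved in Section~\ref{Indec} and the lower bound in Section~\ref{Many}.
Section~\ref{Questions} lists what remains open.

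Several ideas are borrowed. Theorem~\ref{C} transfers Schleimer's use of
exchange annuli from Haken sums to Thurston's oriented sums~\cite{ThNorm};
Baik, Kin, Shin and Wu~\cite{BKSW} use such sums to find disjoint curves for
classes $\alpha+n\beta$ with $n$ large. The passage from genus to tetrahedra
is a theorem of Ichihara, Kobayashi and Rieck~\cite{IKR}. Lemma~\ref{Graph}
is a homological relative of the area estimates of Lackenby and
Tsvietkova~\cite{LT}. Lemma~\ref{Chain} applies the Behrstock inequality in
the manner of~\cite{CLM} and~\cite{Man}.

\section{Definitions and examples}
\label{Defs}

This section fixes terminology, gives the example on which our construction
rests, and states the results.

Three-manifolds are connected and oriented. A \emph{curve} in a closed
oriented surface $F$ of genus at least two is an essential simple closed
curve, up to isotopy. Two curves \emph{cross} if their geometric intersection
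number is positive; otherwise they \emph{miss} each other. A constant is
\emph{universal} if it depends on nothing. All constants implicit in
$O(\cdot)$ are universal.

\begin{define}
The \emph{translation distance} $\tau(h)$ of an automorphism $h$ of $F$ is the
least distance in the curve complex between a curve and its image. The map
$h$ is \emph{strongly irreducible} if $\tau(h)\geq 2$; that is, if every
curve crosses its image.
\end{define}

\begin{example}
Let $P$ be a pair of pants with oriented boundary components
$\partial_1,\partial_2,\partial_3$. Fix a smooth map $f:P\to\RR/\ZZ$ which
restricts on these to coverings of degrees $1,1,-2$. Set
\[
\widetilde P=\{(p,s)\in P\times\RR : f(p)=s \bmod 1\},
\qquad \sigma(p,s)=(p,s+1).
\]
For $N\geq5$ let $S_N$ be the surface obtained by capping off the boundary of
$\widetilde P/\sigma^N$ with disks. It has genus
$\lfloor (N-1)/2\rfloor$, and $\sigma$ extends to a map of $S_N$ of order
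$N$.
\end{example}

\begin{proposition}
\label{Periodic}
The map $\sigma:S_N\to S_N$ is strongly irreducible.
\end{proposition}

The proof adapts the one given in~\cite[Section~2]{Sch} for another rotation.

\begin{proof}
The quotient $S_N/\sigma$ is a sphere with three cone points $p_1,p_2,p_3$,
the first two of order $N$. So it is the double of an isosceles hyperbolic
triangle with base $p_1p_2$ and base angles $\pi/N$. If the base has length
$2r$ and the apex angle is $2\beta$, then
\[
\cosh r=\cos\beta/\sin(\pi/N)<1/\sin(\pi/N).
\]
Since $f$ has degree one on $\partial_1$ and $\partial_2$, each of $p_1,p_2$
has a single preimage, about which $\sigma$ rotates by $\pm2\pi/N$.

The preimage of the base cuts $S_N$ into disks. Hence any simple closed
geodesic $\gamma$ comes within $r$ of one of these two fixed points. Lift
this point to $o\in\HH^2$ and lift $\gamma$ to a line at distance $L\leq r$
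from $o$. The visual angle $\theta\in(0,\pi]$ of the line from $o$ satisfies
$\sin(\theta/2)=1/\cosh L>\sin(\pi/N)$. So $\theta>2\pi/N$, and the line
meets its rotation by $\pm2\pi/N$ about $o$ transversely. Thus $\gamma$
crosses $\sigma(\gamma)$.
\end{proof}

Let $M$ be a closed three-manifold. As in~\cite{Sch}, a \emph{bundle
structure} on $M$ is a fibration $M\to\RR/\ZZ$ with connected fibre of genus
at least two, and isotopic fibrations are equivalent. A bundle structure
determines a primitive class in $H^1(M;\ZZ)$, and is determined by this class
up to equivalence~\cite{ThNorm,Wal}. We call the structure, or its class,
strongly irreducible if the monodromy is. Let $\nu(M)$ be the number of
strongly irreducible classes. Of course $\nu(M)\leq2$ when $b_1(M)\leq1$.

\begin{remark}
\label{Hyp}
If $\nu(M)>0$ and $b_1(M)\geq2$ then $M$ is hyperbolic. Indeed a strongly
irreducible map $h$ is irreducible, so it is periodic or pseudo-Anosov. In
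the first case $F/h$ has genus zero, by irreducibility, and so $b_1(M)=1$. In
the second case Thurston's theorem~\cite{ThFib} applies.
\end{remark}

Our main result is the following.

\medskip\noindent
{\bf Theorem~\ref{A}.}
{\em There is a universal constant $C$ with the following property. Let $M$
be a closed three-manifold with $b=b_1(M)\geq2$. Then $M$ has at most
$(Cg/b)^{b-1}$ strongly irreducible bundle structures of genus at most $g$.
If $M$ has a triangulation with $t$ tetrahedra then
$\nu(M)\leq(Ct/b)^{b-1}$.}
\medskip

Both bounds are attained, up to the value of the constant.

\medskip\noindent
{\bf Theorem~\ref{B}.}
{\em For all $b\geq2$ and $n\geq1$ there is a closed hyperbolic
three-manifold $M$ with $b_1(M)=b$, with volume $O(b)$, and with a
triangulation having $O(n+b)$ tetrahedra, which has at least
$\binom{n+b-1}{b-1}$ strongly irreducible bundle structures of genus
$O(n+b)$.}
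\medskip

\begin{corollary}
\label{Sharp}
Let $\nu(t,b)$ be the largest value of $\nu(M)$ over closed manifolds with
first Betti number $b$ which can be triangulated with at most $t$ tetrahedra.
There is a universal constant $C$ such that
\[
\Big(\frac{t}{Cb}\Big)^{b-1}\leq\nu(t,b)\leq\Big(\frac{Ct}{b}\Big)^{b-1}
\qquad\text{whenever } b\geq2 \text{ and } t\geq Cb,
\]
and such that $e^{t/C}\leq\max_b\nu(t,b)\leq e^{Ct}$ whenever $t\geq C$.
\end{corollary}

\begin{proof}
For the first claim take $n+b$ proportional to $t$ in Theorem~\ref{B} and use
$\binom{n+b-1}{b-1}\geq((n+b)/b)^{b-1}$. For the second, take $n=b$ to get
the lower bound and use $(Ct/b)^{b-1}\leq e^{Ct}$ to get the upper bound.
\end{proof}

\begin{remark}
\label{Earlier}
The closest earlier result is that of Ichihara, Kobayashi and
Rieck~\cite[Corollary~2]{IKR}: in a closed manifold with $t$ tetrahedra, a
strongly irreducible bundle structure has genus less than $38t$. Counting all
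classes of the permitted norm then gives $\nu(M)\leq(76t)^b$. Lackenby and
Tsvietkova~\cite{LT} bound the number of essential surfaces of Euler
characteristic at least $\chi$ in a hyperbolic manifold by
$(c_1\vol M)^{c_2|\chi|}$. The binomial estimate in their proof, combined
with~\cite{IKR}, already yields an upper bound for $\nu(M)$ exponential in
$t$. What we add is the correct exponent $b-1$, the correct dependence on
$b$, and the matching examples.
\end{remark}

\begin{remark}
The manifolds of Theorem~\ref{B} are Dehn fillings of manifolds with $O(b)$
tetrahedra, so they have Heegaard genus $O(b)$. Taking $b=2$ and
$n\to\infty$, we see that $\nu(M)$ is not bounded by any function of volume,
Heegaard genus, rank of $\pi_1$, and first Betti number.
\end{remark}

\section{The Thurston norm}
\label{Norm}

This section recalls the basic properties of the norm from~\cite{ThNorm} and
proves two estimates that hold uniformly over all hyperbolic manifolds.

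Fix a closed hyperbolic three-manifold $M$ with $b=b_1(M)\geq1$. An embedded
closed oriented surface is \emph{taut} if it has no sphere or torus
components and minimizes $-\chi$ among such surfaces in its homology class.
Taut surfaces are incompressible. Every nonzero $a\in H^1(M;\ZZ)$ is dual to
a taut surface $S$, and $\|a\|=-\chi(S)$ extends to a norm on $H^1(M;\RR)$.
Fibres are taut.

Let $B$ be the unit ball of this norm and let $K\subset H_1(M;\RR)$ be the
unit ball of the dual norm $\|\cdot\|^*$. Then $K$ is a polytope with
integral vertices. Each vertex $v$ gives a closed convex cone
\[
C_v=\{a\in H^1(M;\RR):\|a\|=a(v)\},
\]
and these cones cover $H^1(M;\RR)$. We normalize volume in $H^1(M;\RR)$ and
in $H_1(M;\RR)$ so that the integer lattices have covolume one.

\begin{lemma}
\label{Graph}
There is a universal constant $\kappa$ with the following property. There is
a finite connected graph $\Gamma$ and a $\pi_1$-surjective map $\Gamma\to M$
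such that the pullback of every $a\in H^1(M;\ZZ)$ is represented by an
integral cochain of $\ell^1$-norm at most $\kappa\|a\|$.
\end{lemma}

\begin{proof}
By the Margulis lemma there is a universal $\delta>0$ so that the set of
points of injectivity radius at least $10\delta$ is connected and carries
$\pi_1(M)$. Take a maximal $\delta$-separated subset of it as the vertex set
of $\Gamma$. Join two vertices by the shortest geodesic whenever they are at
distance at most $3\delta$. Every loop in the thick set is homotopic into
$\Gamma$, so $\Gamma\to M$ is $\pi_1$-surjective. By comparing volumes, the
valence of $\Gamma$ is $O(1)$, and each point of $M$ lies in $O(1)$ of the
embedded balls $B(p,4\delta)$ centred at vertices.

Let $S$ be a taut surface dual to $a$. Give each component a one-vertex
triangulation and straighten the triangles. A component of genus $g\geq2$ has
$4g-2\leq3(2g-2)$ triangles, so the resulting singular surface $S'$ has area
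at most $3\pi\|a\|$.

Now move each vertex $p$ to a point $p'$ chosen uniformly and independently
in $B(p,\delta/4)$, keeping the edges geodesic. Almost surely the new graph
is transverse to $S'$, and then the algebraic intersection numbers of its
edges with $S'$ form an integral cochain representing $a$. An edge $[p',q']$
lies in $B(p,4\delta)$ and has length between $\delta/2$ and $4\delta$. So,
after lifting this ball to $\HH^3$, the law of the line through $p'$ and $q'$
has density $O(1)$ with respect to the invariant measure on lines. By
Crofton's formula the expected number of intersections of this edge with $S'$
is at most a universal multiple of the area of $S'$ in $B(p,4\delta)$.
Summing over the edges, the expected total is $O(\|a\|)$. Some choice of the
points does at least this well.
\end{proof}

\begin{lemma}
\label{DualCount}
The polytope $2K$ contains at most $(2+\kappa)^b\vol(K)$ integral classes.
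\end{lemma}

\begin{proof}
Any class in $H_1(M;\RR)$ is the image of a real cycle $y$ in $\Gamma$. The
incidence matrix of a graph is totally unimodular, so there is an integral
cycle $z$ differing from $y$ by at most one on every edge. By
Lemma~\ref{Graph} we have $|a(y-z)|\leq\kappa\|a\|$ for all integral $a$, and
hence for all $a$. Thus the integer lattice has a fundamental domain inside
$\kappa K$. Its translates by the lattice points of $2K$ are disjoint and lie
in $(2+\kappa)K$.
\end{proof}

\begin{lemma}
\label{Subspace}
A rational subspace of $H^1(M;\RR)$ of dimension $r\geq1$ contains at most
$\big(16e(1+\kappa X/r)\big)^r$ integral classes of norm at most $X$.
\end{lemma}

\begin{proof}
The subspace injects into $H^1(\Gamma;\RR)$, which has one coordinate for each
edge outside a spanning tree. Some $r$ of these coordinates are injective on
the subspace. Keep only the tree and these $r$ edges, prune all hanging
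trees, and merge edges across vertices of valence two. This gives a graph
$\Gamma'$ of rank $r$ with at most $3r$ edges. The classes to be counted
remain distinct on $\Gamma'$, and each is still represented by an integral
cochain of $\ell^1$-norm at most $\kappa X$.

For each class choose an integral representative $\alpha$ of least
$\ell^1$-norm and, subject to this, with as many zero edges as possible. We
claim that $\alpha$ vanishes on a spanning tree. If not, the subgraph
consisting of all vertices and all zero edges is disconnected. Let $\beta$ be
the coboundary of the indicator function of one of its components. The norm
of $\alpha+j\beta$ is an affine function of $j$ until some further edge
becomes zero, which happens only at nonzero integers $j$. By minimality this
function is constant. So we can create another zero edge at no cost, a
contradiction.

There are at most $2^{3r}$ spanning trees. For each there are at most
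$2^r\binom{\lfloor\kappa X\rfloor+r}{r}\leq\big(2e(1+\kappa X/r)\big)^r$
choices of values on the other $r$ edges.
\end{proof}

\section{Indecomposable classes}
\label{Indec}

Here we show that strongly irreducible classes are indecomposable, count the
indecomposable classes, and deduce Theorem~\ref{A}. We keep the notation of
Section~\ref{Norm}.

\begin{define}
A nonzero class $a\in H^1(M;\ZZ)$ is \emph{indecomposable} if there are no
nonzero integral classes $a_1,a_2$ with $a=a_1+a_2$ and
$\|a\|=\|a_1\|+\|a_2\|$.
\end{define}

\begin{theorem}
\label{C}
Let $a$ be the class of a bundle structure on the closed hyperbolic manifold
$M$, with fibre $F$ and monodromy $h$. Suppose that $k\geq1$ is an integer,
that $a_1,a_2$ are integral classes which are not multiples of $a$, and that
\[
ka=a_1+a_2,\qquad k\|a\|=\|a_1\|+\|a_2\|.
\]
Then $\tau(h)\leq k$. In particular, strongly irreducible classes are
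indecomposable.
\end{theorem}

\begin{proof}
Among all transverse pairs of taut surfaces $S_1,S_2$ dual to $a_1,a_2$,
choose one with the fewest double curves. These curves cut $S_1$ and $S_2$
into \emph{patches}. As the surfaces are incompressible and $M$ is
irreducible, an innermost disk argument shows that no patch is a disk. Let
$S$ be the oriented cut-and-paste sum of $S_1$ and $S_2$. Then $S$ is dual to
$ka$, has no sphere components, and has $-\chi(S)=k\|a\|$.

Suppose that a component $T$ of $S$ is a torus. Then $T$ is null-homologous
and is a union of annular patches. Let $A_i$ be the union of those coming
from $S_i$. Set
\[
S_1'=(S_1\setminus A_1)\cup(-A_2),\qquad S_2'=(S_2\setminus A_2)\cup(-A_1).
\]
The surface $S_i'$ has the same homology class and Euler characteristic as
$S_i$, and has no sphere components. At a double curve $T$ uses none, two, or
all four of the sheets. Where it uses two, $S_1'$ and $S_2'$ touch without
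crossing and can be pulled apart. Elsewhere they cross as before. The case of
two sheets does occur, since otherwise $A_1$ would be a nonempty union of
components of $S_1$ with Euler characteristic zero. After discarding tori we
have a taut pair with fewer double curves, a contradiction. Thus $S$ is taut.

Loops in $S$ can be pushed off $S$, so $a$ vanishes on them. Hence the
preimage of $S$ in the cyclic cover $F\times\RR$ is a disjoint union of
closed incompressible surfaces, each mapping homeomorphically to a component
of $S$. Each is isotopic to $F\times\{0\}$, by~\cite{Wal}. Comparing Euler
characteristics, $S$ has exactly $k$ components. Comparing homology classes,
all are oriented like $F$. Label the lifts $\Sigma_j$, $j\in\ZZ$, from bottom
to top. The deck transformation sends $\Sigma_j$ to $\Sigma_{j+k}$.

Each double curve gives an \emph{exchange annulus}, joining the two sheets of
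$S$ which replace it. These annuli are disjoint and meet $S$ exactly in their
boundaries, which are essential in $S$. As the sum is oriented, each runs from
the positive side of $S$ to the negative side. Note that $S_1$ is homotopic
into the union of $S$ and the annuli.

For each $j$ some lifted annulus joins $\Sigma_j$ to $\Sigma_{j+1}$.
Otherwise the image in $M$ of $\Sigma_j$, pushed slightly to its positive
side, is disjoint from $S$ and from all the annuli. Then $a_1$ vanishes on
$\pi_1(F)=\ker a$, and so is a multiple of $a$.

Choose such annuli invariantly under the deck transformation, and let
$\gamma_j$ be the curve in $F$ homotopic, in $F\times\RR$, to the core of the
$j$-th one. The curves $\gamma_{j-1}$ and $\gamma_j$ have disjoint
representatives in $\Sigma_j$, so they miss each other. Since
$\gamma_k=h^{\pm1}(\gamma_0)$ we have $\tau(h)\leq k$.

For the last statement take $k=1$. Nonzero summands with additive norm cannot
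be multiples of the primitive class $a$, because their norms are less than
$\|a\|$.
\end{proof}

\begin{remark}
Schleimer~\cite[Section~5]{Sch} asks where the strongly irreducible classes
lie in the fibred cones. Theorem~\ref{C} confines them to the Hilbert bases
of the closed cones. These are finite sets, which can be read off from the
norm ball.
\end{remark}

Two results from convex geometry are needed. The \emph{flatness
theorem}~\cite{KL} gives a universal $c$ so that a convex body in $\RR^b$
without interior lattice points has width at most $cb^2$ with respect to some
nonzero integral functional. The \emph{Blaschke--Santal\'o
inequality}~\cite{San} says that the product of the volumes of a symmetric
convex body and its polar is largest for the Euclidean ball. It gives
$\vol(B)\vol(K)\leq(2\pi e/b)^b$.

\begin{proposition}
\label{Count}
There is a universal constant $C$ so that, if $b\geq2$, at most
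$\big(C(1+X/b)\big)^{b-1}$ indecomposable classes have norm at most $X$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set to be counted. Let $\mu$ be the least number such
that the integral translates of $\mu B$ cover $H^1(M;\RR)$. Some translate of
$\mu B$ has no interior lattice point. So there is a nonzero integral
$w\in H_1(M;\RR)$ with
\begin{equation}
\label{Flat}
\mu\|w\|^*\leq cb^2.
\end{equation}

Suppose first that $\mu>X$. Then $|a(w)|\leq cb^2$ for $a\in\mathcal A$. Two
classes of $\mathcal A$ with the same value on $w$ differ by an integral class
in $w^\perp$ of norm at most $2X$. By Lemma~\ref{Subspace},
\[
|\mathcal A|\leq(2cb^2+1)\Big(16e\Big(1+\frac{2\kappa X}{b-1}\Big)\Big)^{b-1},
\]
which suffices.

Suppose now that $\mu\leq X$. We first bound the number $V$ of vertices of
$K$. The lattice points $v+jw$, where $v$ is a vertex and $j$ is an integer
with $0\leq j\leq1/\|w\|^*$, lie in $2K$. Each arises at most twice, since a
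line contains at most two vertices. So Lemma~\ref{DualCount} gives
$V/\|w\|^*\leq2(2+\kappa)^b\vol(K)$. With~\eqref{Flat} this becomes
\begin{equation}
\label{Vertices}
V\mu\leq2cb^2(2+\kappa)^b\vol(K).
\end{equation}

Next, if $a\in\mathcal A$ then $a+3\mu B$ is not contained in any cone $C_v$.
For if it were, choose an integral $a_1$ within $\mu$ of $a/2$. Both $a_1$ and
$a-a_1$ would lie in the interior of $C_v$, and these would decompose $a$.

Let $\Phi\subset\mu B$ be a fundamental domain for the lattice. The set
$\mathcal A+\Phi$ has volume $|\mathcal A|$ and lies in $2XB$. Choose an
Auerbach basis $u_1,\ldots,u_b$. These are unit vectors in which all points
of $B$ have coordinates in $[-1,1]$, so $B$ lies in the convex hull of the
vectors $\pm bu_i$. A point $y\in\mathcal A+\Phi$ lies in some $C_v$, while
$y+4\mu B$ does not, by the last paragraph. By convexity $y$ belongs to one of
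the $2bV$ sets
\[
W(v,u)=\{y\in C_v\cap2XB:\ y+4b\mu u\notin C_v\},\qquad u=\pm u_i.
\]

Each line parallel to $u$ meets $W(v,u)$ in an interval of norm-length at
most $4b\mu$. Let $A$ be the measure of the set of such lines which meet $B$,
normalized so that Fubini's theorem holds. The length of the chord cut out by
$B$ is a concave function on this set, equal to $2$ at the centre, so
$\vol(B)\geq2A/b$. Therefore
\[
\vol W(v,u)\leq4b\mu\,(2X)^{b-1}A\leq2b^2\mu\,(2X)^{b-1}\vol(B).
\]
Summing, and then applying~\eqref{Vertices} and the Blaschke--Santal\'o
inequality,
\[
|\mathcal A|\leq4b^3V\mu\,(2X)^{b-1}\vol(B)
\leq8cb^5(2+\kappa)^b(2X)^{b-1}\Big(\frac{2\pi e}{b}\Big)^b.
\]
As $b\geq2$, this is at most $(CX/b)^{b-1}$ for a universal $C$.
\end{proof}

\begin{theorem}
\label{A}
There is a universal constant $C$ with the following property. Let $M$ be a
closed three-manifold with $b=b_1(M)\geq2$. Then $M$ has at most
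$(Cg/b)^{b-1}$ strongly irreducible bundle structures of genus at most $g$.
If $M$ has a triangulation with $t$ tetrahedra then
$\nu(M)\leq(Ct/b)^{b-1}$.
\end{theorem}

\begin{proof}
We may assume there is at least one such structure of genus at most $g$. Then
$b\leq2g+1\leq3g$, and $M$ is hyperbolic by Remark~\ref{Hyp}. The classes in
question have norm less than $2g$ and are indecomposable by Theorem~\ref{C}.
Since $1+2g/b\leq5g/b$, Proposition~\ref{Count} gives the first bound. For the
second, the theorem of~\cite{IKR} quoted in Remark~\ref{Earlier} allows us to
take $g=38t$.
\end{proof}

\section{Manifolds with many bundle structures}
\label{Many}

This section proves Theorem~\ref{B}. We begin with the criterion that will
establish strong irreducibility.

For curves $x,y$ which both cross a curve $z$, let $d_z(x,y)$ be their
projection distance in the annulus about $z$, as defined by Masur and
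Minsky~\cite[Section~2.4]{MM}. It is symmetric, is natural under
automorphisms, and satisfies the triangle inequality. It can be computed in
the subsurface filled by $x,y,z$, so it is bounded in terms of their three
intersection numbers. Let $T_z$ be the Dehn twist about $z$. There is a
universal constant $D$ for which the following hold.
\begin{enumerate}
\item[(D1)] If $x$ misses $y$ then $d_z(x,y)\leq D$.
\item[(D2)] $d_z(x,T_z^k(x))\geq|k|-D$.
\item[(D3)] If $x,y,z$ cross pairwise and $d_z(x,y)>D$ then
$d_y(x,z)\leq D$.
\item[(D4)] Given $x$ and $y$, only finitely many $z$ have $d_z(x,y)>D$.
\end{enumerate}
The first two are in~\cite{MM}. The third is Behrstock's
inequality~\cite{Beh}; Leininger's proof in~\cite[Section~2]{Man} covers
annuli and gives a universal constant. For the fourth
see~\cite[Section~5]{BBF}.

\begin{lemma}
\label{Chain}
Let $h$ be an automorphism of $F$ and let $m\geq2$. Suppose that curves
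$\zeta_i$, $i\in\ZZ$, satisfy the following for all $i$: the curve $\zeta_i$
crosses $\zeta_{i+1}$, we have $h(\zeta_i)=\zeta_{i+m}$, and
$d_{\zeta_i}(\zeta_{i-1},\zeta_{i+1})>3D$. Then any curve $\gamma$ which
misses $h(\gamma)$ also misses $m$ consecutive terms of the sequence.
\end{lemma}

\begin{proof}
Write $d_i$ for $d_{\zeta_i}$. Say that a curve $x$ crossing $\zeta_i$ is
\emph{ahead} at $i$ if $d_i(x,\zeta_{i+1})\leq D$, and \emph{behind} at $i$ if
$d_i(x,\zeta_{i-1})\leq D$. We make two observations.
\begin{enumerate}
\item[(a)] If $x$ is ahead at $i$ and $y$ is behind at $i$ then
$d_i(x,y)>D$. So $x$ crosses $y$, by (D1). In particular $x\neq y$.
\item[(b)] If $x$ crosses $\zeta_i$ and is not behind at $i$, then $x$ crosses
$\zeta_{i-1}$ by (D1) and is ahead at $i-1$ by (D3). Likewise, if $x$ crosses
$\zeta_i$ and is not ahead at $i$, then it is behind at $i+1$.
\end{enumerate}
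So a curve which is ahead at $i$ is ahead at all smaller indices, and a curve
which is behind at $i$ is behind at all larger ones. In particular $\zeta_j$
is behind at every $i>j$ and ahead at every $i<j$, and the $\zeta_i$ are
distinct. Applying (a) and (D4) to $\gamma$ and $\zeta_0$, we find that
$\gamma$ is neither ahead at all indices nor behind at all indices.

Let $p\in\ZZ\cup\{-\infty\}$ be the supremum of the indices at which $\gamma$
is ahead, and let $q\in\ZZ\cup\{\infty\}$ be the infimum of those at which it
is behind. If both are finite then $h(\gamma)$ is ahead at every $i\leq p+m$,
so $q>p+m$ by (a). In all cases, then, at least $m$ integers lie strictly
between $p$ and $q$. If $\gamma$ crossed $\zeta_i$ for one of these, (b) would
give $p=i-1$ and $q=i+1$. This is impossible as $m\geq2$.
\end{proof}

We now return to the cover $\widetilde P$ of Section~\ref{Defs} and make some
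choices once and for all. Take a figure-eight loop in $P$ whose lobes encircle
$\partial_1$ and $\partial_2$. The map $f$ has degrees $1$ and $-1$ on the
lobes. So the loop lifts to a simple closed curve $c\subset\widetilde P$ which
meets $\sigma(c)$ transversely in one point. Let $Q$ be a regular
neighborhood of $c\cup\sigma(c)$; this is a one-holed torus. Choose a disk
$\Delta$ in the interior of $Q\cap\sigma^{-1}(Q)$, disjoint from $c$. Choose
an isotopy, supported in $Q$, from the identity to a map $\rho$ for which
$\rho\sigma$ fixes $\Delta$ pointwise. After translating by a power of
$\sigma$, there is an integer $q$ such that $Q\cup\sigma^{-1}(Q)$ lies in the
region $1<s<q-1$.

Fix $b\geq2$ and $n\geq1$ and set $N=bq+n+b$. Let $\nn=(n_1,\ldots,n_b)$ range
over the $\binom{n+b-1}{b-1}$ vectors of positive integers with sum $n+b$. In
three steps we build one manifold, with a fibration for each $\nn$.

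\medskip\noindent
\emph{Step 1: the Seifert fibred space.}
Divide the circle $\Theta=\RR/b(q+1)\ZZ$, at integer points, into intervals
$J_1,G_1,\ldots,J_b,G_b$, in this order. The $J_i$ have length $q$ and the
$G_i$ have length one. Call $P\times J_i$ a \emph{block} and $P\times G_i$ a
\emph{gap}. Choose a diffeomorphism $g_\nn:\Theta\to\RR/N\ZZ$ which is
translation by an integer on each $J_i$ and which maps $G_i$ onto an interval
of length $n_i$. Define a fibration
\[
\pi_\nn:P\times\Theta\to\RR/\ZZ,\qquad
\pi_\nn(p,\theta)=g_\nn(\theta)-f(p).
\]
The map $(p,\theta)\mapsto(p,g_\nn(\theta))$ identifies the fibre over zero
with $\widetilde P/\sigma^N$. The return map of the flow $\partial_\theta$ is
$\sigma$.

On the blocks $\pi_\nn(p,\theta)=\theta-f(p)$, which does not depend on $\nn$.
The fibre meets the $i$-th block in a copy of the region $0\leq s\leq q$ of
$\widetilde P$, so we have copies $c_i,Q_i,\Delta_i,\rho_i$ of our choices
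there.

The maps $\pi_\nn$ are homotopic to one another, so their fibres have the same
boundary slopes. Fill the three boundary tori along these slopes. Each
$\pi_\nn$ extends to a fibration of the resulting closed manifold, with fibre
$S=S_N$ and monodromy $\sigma$.

\medskip\noindent
\emph{Step 2: joining the blocks.}
Use the chosen isotopy to alter the flow just below each $Q_i$. The return map
becomes $\rho_1\cdots\rho_b\sigma$, and the orbits through $\Delta_i$ now form
a solid torus $\Delta_i\times S^1$ inside the $i$-th block. Remove the
interiors of these $b$ solid tori and glue in $Z\times S^1$, where $Z$ is a
sphere with $b$ holes, matching the product structures. Call the result
$M_1$. It does not depend on $\nn$. Each $\pi_\nn$ induces a fibration of
$M_1$ with fibre
\[
F=S^\circ\cup Z,\qquad\text{where }
S^\circ=S\setminus\textstyle\bigcup_i\operatorname{int}\Delta_i.
\]
Its monodromy $h_1$ is $\rho_1\cdots\rho_b\sigma$ on $S^\circ$ and is the
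identity on $Z$. The connected subsurface
\[
Y=Z\cup\textstyle\bigcup_i(Q_i\setminus\operatorname{int}\Delta_i)
\]
is common to all of these fibres. Both $Y$ and $S^\circ$ are
$\pi_1$-injective in $F$.

\medskip\noindent
\emph{Step 3: twisting.}
Choose a pants decomposition of $Y$ which includes the curves $c_i$ and
$\partial\Delta_i$ and is the same in every $Q_i$. The complement $E_1$ of the
three filling solid tori in $M_1$ is assembled from $O(b)$ pieces drawn from a
fixed finite list: drilled blocks, gaps, and products of a circle with a pair
of pants or an annulus. Triangulate each type of piece once and for all,
compatibly with the gluings, so that the pants of $Y$ are subcomplexes.

For each interior cuff choose a dual curve in $Y$, meeting that cuff
essentially in one or two points and missing the other cuffs. Make the choice
depend only on the triangulations of the adjacent pants and on how they are
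glued along that cuff. The interior cuffs and their duals form a set
$\mathcal Z$ of $O(b)$ curves. They have pairwise intersection numbers $O(1)$
and they fill $Y$. Thus a curve of $F$ missing all of them can be isotoped off
$Y$. Also, the graph on $\mathcal Z$ whose edges join crossing curves is
connected.

Take a closed walk $z_1,\ldots,z_\ell$ in this graph which visits every
vertex, with $z_1=z_\ell=c_1$ and $\ell=O(b)$. Traverse it twice to obtain
$z_1,\ldots,z_m$, where $m=2\ell-1$. Set
\[
t_j=T_{z_j}^{k_j},\qquad k_j\in\{k,k+1\},
\]
where $k$ is a large universal constant. Cut $M_1$ along $Y$ and reglue by
$t_1\cdots t_m$ to obtain $M$. Again $M$ does not depend on $\nn$. Each
$\pi_\nn$ induces a bundle structure on $M$, with fibre $F$ and monodromy
\[
h=t_1\cdots t_m\,h_1.
\]
Let $a_\nn\in H^1(M;\ZZ)$ be its class.

\begin{lemma}
\label{SI}
There is a universal $k$ so that $h$ is strongly irreducible, for every $\nn$
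and every choice of the $k_j$.
\end{lemma}

\begin{proof}
Set $z_0=h_1^{-1}(c_1)$ and $z_{m+1}=h_1(c_1)$. These are copies of the fixed
curves $\sigma^{-1}\rho^{-1}(c)$ and $\rho\sigma(c)$. So they have algebraic
intersection $\pm1$ with $c_1$, and they meet each curve of $\mathcal Z$ in
$O(1)$ points. Hence $z_j$ crosses $z_{j-1}$ and $z_{j+1}$, and
$d_{z_j}(z_{j-1},z_{j+1})=O(1)$, for $1\leq j\leq m$.

Define $\zeta_j=t_1\cdots t_{j-1}(z_j)$ for $1\leq j\leq m$, and extend to all
integers by $\zeta_{j+m}=h(\zeta_j)$. Then $\zeta_0=z_0$ and
$\zeta_{m+1}=t_1\cdots t_m(z_{m+1})$. So for $1\leq j\leq m$ we have
\[
(\zeta_{j-1},\zeta_j,\zeta_{j+1})
=t_1\cdots t_{j-1}\big(z_{j-1},\,z_j,\,t_j(z_{j+1})\big).
\]
By (D2), the hypotheses of Lemma~\ref{Chain} hold once $k$ exceeds a universal
constant.

Suppose that a curve $\gamma$ misses $h(\gamma)$. Then it misses $m$
consecutive terms $\zeta_i$. After replacing $\gamma$ by its image under a
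power of $h$, we may assume that it misses $\zeta_r,\ldots,\zeta_{r'}$, where
$[r,r']$ is either $[1,\ell]$ or $[\ell,m]$. The curve
$\gamma'=(t_1\cdots t_{r-1})^{-1}(\gamma)$ misses $z_r$. So it is fixed by
$t_r$, and hence it misses $z_{r+1}$. Continuing, $\gamma'$ misses
$z_r,\ldots,z_{r'}$, and these exhaust $\mathcal Z$. Thus every $t_j$ fixes
$\gamma'$, and $\gamma=\gamma'$ can be isotoped off $Y$.

Now $\gamma$ lies in $S\setminus\bigcup Q_i$, so
$h^{-1}(\gamma)=\sigma^{-1}(\gamma)$. The two curves $\gamma$ and
$\sigma^{-1}(\gamma)$ lie in $S^\circ$ and miss each other in $F$. So they can
be made disjoint in $S^\circ$, and hence in $S$. By
Proposition~\ref{Periodic}, $\gamma$ bounds a disk in $S$. This disk cannot
contain any of the one-holed tori $Q_i$, so it is disjoint from all of them.
Then $\gamma$ bounds a disk in $F$, a contradiction.
\end{proof}

\begin{lemma}
\label{Betti}
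The classes $a_\nn$ are pairwise distinct. The exponents $k_j$ can be chosen
so that $b_1(M)=b$.
\end{lemma}

\begin{proof}
The modified blocks, together with $Z\times S^1$, form a connected subset of
$M$ on which all the fibrations agree. So there is a loop $\lambda_i$ which
crosses the $i$-th gap along an arc $\{p\}\times G_i$ and otherwise stays in
this subset. The difference $a_\nn(\lambda_i)-n_i$ does not depend on $\nn$.
Thus the $a_\nn$ are distinct and, as $n\geq1$, their differences span a space
of dimension at least $b-1$. Every $a_\nn$ takes the value $-1$ on
$\partial_1\times\{\theta\}$, so it is not in this space. Hence
$b_1(M)\geq b$.

For the reverse inequality we use rational coefficients. Place the $z_j$ in
distinct parallel copies of $Y$, and let $X\subset M_1$ be the exterior of the
resulting link. Then $M$ is a Dehn filling of $X$, and the two values of $k_j$
give two distinct slopes on the $j$-th torus. In any compact oriented
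three-manifold the first homology of a boundary torus has nonzero image. So at
least one of any two distinct slopes is nonzero in homology, and filling along
it lowers $b_1$ by one. Choosing the $k_j$ one after another in this way gives
$b_1(M)=b_1(X)-m$. The image of $H_1(\partial X)$ in $H_1(X)$ has dimension
$m$, so
\[
b_1(M)=\dim H_1(X)/\operatorname{im}H_1(\partial X)
=\dim H_1(M_1)/\langle z_1,\ldots,z_m\rangle.
\]
Now $H_1(M_1)=\QQ\oplus H_1(F)/(h_1-1)H_1(F)$, and the curves
$\partial\Delta_i$ are among the $z_j$. The space
$H_1(F)/\langle\partial\Delta_1,\ldots,\partial\Delta_b\rangle$ contains
$H_1(S)$ as a subspace of codimension $b-1$, on which $h_1$ acts as $\sigma$.
Since $S/\sigma$ is a sphere, $\sigma-1$ is invertible on $H_1(S)$. So
$b_1(M)\leq1+(b-1)$.
\end{proof}

\begin{theorem}
\label{B}
For all $b\geq2$ and $n\geq1$ there is a closed hyperbolic three-manifold $M$
with $b_1(M)=b$, with volume $O(b)$, and with a triangulation having $O(n+b)$
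tetrahedra, which has at least $\binom{n+b-1}{b-1}$ strongly irreducible
bundle structures of genus $O(n+b)$.
\end{theorem}

\begin{proof}
Take $M$ as above, with exponents as in Lemmas~\ref{SI} and~\ref{Betti}. The
$a_\nn$ are distinct strongly irreducible classes, whose fibres have genus
$\lfloor(N-1)/2\rfloor+b-1$. Note that $N=O(n+b)$. By Remark~\ref{Hyp} the
manifold $M$ is hyperbolic. It remains to estimate its volume and its number
of tetrahedra.

Let $E\subset M$ be the complement of the three solid tori of Step~1. Each
$t_j$ is supported in one or two of the triangulated pants of $Y$, and only
finitely many combinatorial situations occur. So the triangulation of $Y$ and
its image under $t_j$ differ by $O(1)$ flips~\cite{Hat}. Cut $E_1$ along $Y$
and insert one tetrahedron for each flip. This triangulates $E$ with $O(b)$
tetrahedra, without changing the boundary. Simplicial volume is at most the
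number of tetrahedra, does not increase under Dehn filling, and is
proportional to hyperbolic volume~\cite{Gro},~\cite[Chapter~6]{ThNotes}. So
$\vol(M)=O(b)$.

Each boundary torus $\partial_i\times\Theta$ of $E$ has $O(b)$ triangles. The
loop $\partial_i$ can be drawn so as to cross $O(1)$ edges, and the loop
$\Theta$ so as to cross $O(b)$ edges. The filling slope runs at most $N$ times
around the first and at most twice around the second. So it has an embedded
representative crossing $O(N)$ edges. Subdivide to make this representative a
subcomplex, attach the meridian disk as the cone on it, and fill the remaining
ball with the cone on its boundary. This triangulates $M$ with $O(N)$
tetrahedra. Two barycentric subdivisions make the triangulation simplicial, if
desired.
\end{proof}

\section{Questions}
\label{Questions}

We have not tried to optimize the universal constants, and the following are
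left open.

\begin{itemize}
\item Does $t^{-1}\log\max_b\nu(t,b)$ converge as $t\to\infty$? If so, what is
the limit?

\item Is Theorem~\ref{C} the only obstruction that can be seen from a fibred
cone? That is, given a rational polyhedral cone and an interior element of its
Hilbert basis, is there a manifold with this fibred cone in which that element
is strongly irreducible?

\item Is the number of bundle structures with translation distance at least
three bounded in terms of the Heegaard genus?
\end{itemize}

\end{document}
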